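\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{{}^t\!}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
\textbf{ON 3-D VORTEX PATCHES THAT MEET THE BOUNDARY:\\
FULL REGULARITY AND NON-EXISTENCE}\\[\baselineskip]
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{Abstract}

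Let $\Om\subset\R^3$ be a bounded domain of class $C^\infty$, with unit outward normal $n$. We consider the Euler equations
\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_tv+v\cdot\nabla v=-\nabla p,\quad \dv v=0\quad\mbox{in }\Om,\\
v\cdot n=0\quad\mbox{on }\dO,\qquad v|_{t=0}=v_0,
\end{array}\right.
\end{equation}
when $\om_0=\rot v_0$ is of class $C^r$ on each side of a $C^{1+r}$ surface, $0<r<1$. The surface may meet the wall $\dO$ in any way. We show that one condition governs the problem: the jump of $\om_0$ should vanish wherever the surface is transversal to the wall. When it holds, and in particular for every tangent patch, there is a unique Lipschitz solution, and the patch keeps its full regularity as long as the maximum of the vorticity is integrable in time. When it fails, there are arbitrarily small smooth perturbations of the patch for which (\ref{E}) has no solution with bounded vorticity, on any interval of time.

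\subsection{Brief history of the problem}

In the plane, the boundary of a vortex patch stays of class $C^{1+r}$ for all time. This is a theorem of Chemin~\cite{chemin}; other proofs are due to Bertozzi and Constantin~\cite{bc} and to Serfati~\cite{serfati}. In $\R^3$, the local result was obtained by Gamblin and Saint Raymond~\cite{gsr}. Huang~\cite{huang} gave a Lagrangian proof, with a continuation criterion of Beale--Kato--Majda type, and Coutand and Shkoller~\cite{cs} treated piecewise Sobolev regularity in a periodic box.

For a plane patch tangent to a wall, Depauw~\cite{depauw} showed that the full regularity persists for a short time. For patches of constant vorticity, this was made global by Kiselev, Ryzhik, Yao and Zlato\v s~\cite{kryz} in the half-plane, and by Kiselev and Li~\cite{kl} in bounded domains.

In a bounded domain of $\R^3$, the best result we know of is theorem~1 of Dutrifoy~\cite{dut}. He assumes that $\Om$ is simply connected and that, for some $s\in\,]0,r]$, there is a family of $C^s$ vector fields, tangent to the wall and to the boundary of the patch, which span at least a plane at each point of $\Ob$. He obtains a local Lipschitz solution and a patch of class $C^{1+s}$. Away from the wall one can take $s=r$. But the hypothesis excludes every transversal contact, and a tangential contact may cost derivatives. If the surface $x_3=|x'|^{1+r}$ rests on the wall $x_3=0$, the two normals differ by about $|x'|^r$ at points whose distance is $|x'|^{1+r}$, so that $s\leq r/(1+r)$. Even for a ball resting inside a larger ball, $s\leq1/2$. Dutrifoy points out that this falls well short of Depauw's theorem.

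At a transversal contact one meets the logarithmic strain found by Bahouri and Chemin~\cite{bach}. In two dimensions, its main term was isolated by Kiselev and \v Sver\'ak~\cite{ks}. Elgindi and Jeong~\cite{ej} and Elgindi and Jo~\cite{ejo} studied the corners of plane patches in the variable $t\ln(1/\rho)$, where $\rho$ is the distance to the corner, and we borrow this scaling from them. In three dimensions, ill-posedness in the class of bounded vorticities is known for specially built data; see Elgindi and Masmoudi~\cite{em} and Bang and Cheskidov~\cite{bang}.

\subsection{Notations}\label{notations}

The number $r\in\,]0,1[$ is fixed, and $\Om$ need not be simply connected. Unless otherwise stated, $C$ depends only on $\Om$ and $r$. We write $(Df)_{ij}=\partial_jf_i$, $(a\otimes b)y=(b\cdot y)a$ and $\cof F=(\det F)\,\tr F^{-1}$. For any set $X$,
\[
[f]_r^X=\sup_{x\neq y\in X}\frac{|f(x)-f(y)|}{|x-y|^r},
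\]
and $X$ is omitted when it is the domain of $f$. The norms $\|\cdot\|_r$, $\|\cdot\|_{1+r}$ and $\|\cdot\|_{\Lip}$ of $C^r$, $C^{1+r}$ and $\Lip$ include the supremum norm. The Zygmund class is $C^1_*=B^1_{\infty,\infty}$.

Let $\HH$ be the space of divergence-free $L^2$ fields tangent to $\dO$, and $\PP$ the orthogonal projection onto $\HH$; recall that $\rot\PP b=\rot b$. We use two classical estimates for the div-curl system, in which the left member is finite whenever the right one is. For $u\in H^1(\Om)$ and $v\in\HH$,
\begin{align}
\|u\|_{1+r}&\leq C\big(\|\rot u\|_r+\|\dv u\|_r+\|u\cdot n\|_{C^{1+r}(\dO)}+\|u\|_{L^2}\big),\label{schauder}\\
\|v\|_{W^{1,4}}+\|v\|_{C^1_*}&\leq C\big(\|\rot v\|_{L^\infty}+\|v\|_{L^2}\big).\label{zygmund}
\end{align}
See~\cite{adn,bvw} for (\ref{schauder}) and~\cite{as} for the $W^{1,4}$ bound. The $C^1_*$ bound is obtained as in~\cite[section~2.3]{dut}. One extends the form $v\cdot dx$ by reflection across $\dO$ and cuts it off. The curl stays bounded, so its Biot--Savart field $\bar v$ is in $C^1_*$. Then $v=\bar v-\nabla q$, with $\Delta q=0$ and $\partial_nq=\bar v\cdot n$, and $\nabla q\in C^1_*$ by the estimates for the Neumann problem~\cite[chapter~4]{triebel}.

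A \emph{solution} of (\ref{E}) on $[0,T]$ is a weakly continuous map $v:[0,T]\to\HH$ such that $v(0)=v_0$ and
\begin{equation}\label{weak}
\frac d{dt}\int_\Om v\cdot\Phi=\int_\Om v\cdot(v\cdot\nabla\Phi)
\end{equation}
for all divergence-free $\Phi\in C_0^\infty(\Om)$. It has \emph{bounded vorticity} if $\om=\rot v\in L^\infty([0,T]\times\Om)$. In that case $v$ is bounded in $W^{1,4}$ and $\partial_tv=-\PP(v\cdot\nabla v)$ is bounded in $L^2$. Hence $v$ is continuous on $[0,T]\times\Ob$, its $L^2$ norm is constant, and $\om$ is a weak-$*$ continuous solution of
\begin{equation}\label{vort}
\partial_t\om=\rot(v\times\om).
\end{equation}

\subsection{Results}

\begin{definition}
A defining function is a function $\phi\in C^{1+r}(\Ob)$ whose gradient does not vanish on $S=\{x\in\Ob;\ \phi(x)=0\}$. We set $\Om^\pm=\{x\in\Om;\ \pm\phi(x)>0\}$, and $N=\nabla\phi/|\nabla\phi|$ on $S$. A field $v_0\in\HH$ is a $C^r$ patch relative to $\phi$ if
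\[
\rot v_0=\om_0^+\one_{\Om^+}+\om_0^-\one_{\Om^-},\qquad\om_0^\pm\in C^r(\R^3).
\]
Its jump is $J=\om_0^+-\om_0^-$.
\end{definition}

These are the patches of~\cite{dut}, where $\Om^+=P\cap\Om$ for an open set $P\subset\R^3$ of class $C^{1+r}$. (To recover $P$, extend $\phi$ so that it is smooth outside $\Ob$, take a smooth $\theta\geq0$ vanishing exactly on $\Ob$, and set $P=\{\phi>c\theta\}$, with $c$ a regular value of $\phi/\theta$.)

\begin{definition}
The crossing set is $\Gamma=\{x\in S\cap\dO;\ N(x)\times n(x)\neq0\}$. The patch is compatible if $J=0$ on $\Gamma$.
\end{definition}

Every point of $\Gamma$ is a limit of points of $S\cap\Om$. So $v_0$ determines $\om_0^\pm$ on $(S\cap\Om)\cup\Gamma$, and $J\cdot N=0$ on this set, because $\dv\om_0=0$. The hypothesis of~\cite{dut} implies $\Gamma=\emptyset$, since at a point of $\Gamma$ the vectors tangent to both surfaces form a line. Our first theorem therefore contains theorem~1 of~\cite{dut}, and always gives $s=r$.

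\begin{thm}\label{thm1}
Let $v_0$ be a compatible $C^r$ patch. There exist $T^*\in\,]0,\infty]$ and a solution $v\in L^\infty_{\rm loc}([0,T^*[\,;\Lip(\Om))$ of (\ref{E}), unique among solutions with bounded vorticity, with the following properties, $\psi$ being its flow.
\begin{enumerate}
\item For each $t$, $\phi_t=\phi\circ\psi(t)^{-1}$ is a defining function, and $v(t)$ is a compatible $C^r$ patch relative to $\phi_t$. The norms of $\phi_t$ in $C^{1+r}(\Ob)$ and of $Dv(t)$ in $C^r(\psi(t,\Om^\pm))$ are locally bounded in time.
\item If $T^*<\infty$, then $\int_0^{T^*}\|\om(t)\|_{L^\infty}\,dt=\infty$.
\end{enumerate}
\end{thm}

Nothing is assumed on the size of the contact set or on the order of contact. One would like to drop compatibility as well. This is impossible, even if one only asks for a solution with bounded vorticity.

\begin{thm}\label{thm2}
Let $v_0$ be a $C^r$ patch and $x_0\in\Gamma$. At the point $x_0$, set $\tau=N\times n/|N\times n|$ and suppose that $J\cdot\tau\neq0$. Then $v_0$ is not Lipschitz. Let
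\[
\sigma=n\quad\mbox{if }J\cdot\tau>0,\qquad\sigma=n\times\tau\quad\mbox{if }J\cdot\tau<0.
\]
If one of the two vectors $\om_0^\pm(x_0)$ is not orthogonal to $\sigma$, then there is no $T>0$ for which (\ref{E}) has a solution with bounded vorticity on $[0,T]$.
\end{thm}

For example, in the unit ball, no solution with bounded vorticity starts from $\om_0=\one_{\{x_1>0\}}e_3$: take $x_0=(0,1,1)/\sqrt2$.

Together, the two theorems give necessary and sufficient conditions, first on the surface and then on the datum. By a \emph{smooth perturbation} of $v_0$ we mean a field
\[
\PP(\tr D\eta\ v_0\circ\eta+h),
\]
where $\eta$ is a $C^\infty$ diffeomorphism of $\Ob$ and $h\in C^\infty(\Ob;\R^3)$. In other words, one deforms the vortex lines smoothly and adds a smooth field. The perturbation is small if $(\eta,h)$ is close to $(\mathrm{id},0)$ in $C^\infty$.

\begin{thm}\label{thm3}
Let $\phi$ be a defining function.
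\begin{enumerate}
\item The conclusion of theorem~\ref{thm1} holds for all $C^r$ patches relative to $\phi$ if and only if $\Gamma=\emptyset$. If $\Gamma\neq\emptyset$, the patches that have a local solution with bounded vorticity lie in the union of three closed hyperplanes of the space of patches, normed by $\|v_0\|_{L^2}+\sum_\pm\|\om_0\|_{C^r(\Om^\pm)}$.
\item If a patch is compatible, the conclusion of theorem~\ref{thm1} holds for all its smooth perturbations. If it is not, it has arbitrarily small smooth perturbations with no local solution of bounded vorticity.
\end{enumerate}
\end{thm}

The perturbation cannot be omitted from the last sentence. In the unit ball, the Rankine vortex $\om_0=\one_{\{x_1^2+x_2^2<1/4\}}e_3$ is a Lipschitz stationary solution and is not compatible. We do not classify such exceptional data.

Finally, the continuation criterion removes the loss of regularity from the axisymmetric part of theorem~2 of~\cite{dut}. Let $\delta$ be the distance to the axis.

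\begin{thm}\label{thm4}
Let $\Om$ be axisymmetric, and let $v_0$ be a compatible $C^r$ patch, axisymmetric without swirl. Suppose that $r>1/3$, or that $\om_0/\delta\in L^p(\Om)$ for some $p>3$. Then $T^*=\infty$.
\end{thm}

The exponent $1/3$ is that of Danchin's theory~\cite{danchin}. In $\R^3$, blow-up with $C^r$ vorticity for every $r<1/3$ is the subject of the preprints~\cite{chen,shkoller}.

\subsection{Plan of the article}

Section~\ref{exists} constructs a local solution. Section~\ref{regular} shows that it remains a patch and proves the continuation criterion, which completes the proof of theorem~\ref{thm1}. Theorems~\ref{thm2} and~\ref{thm3} are proved in section~\ref{transversal}, and theorem~\ref{thm4} in section~\ref{axi}.

\section{Existence of the solution}\label{exists}

\subsection{Sketch of the proof}

We measure the regularity of $S$ by a number $Y\geq1$ such that, $\forall x,y\in S$,
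\begin{equation}\label{flat}
|N(x)-N(y)|\leq Y|x-y|^r,\qquad|N(x)\cdot(y-x)|\leq Y|x-y|^{1+r}.
\end{equation}
By Taylor's formula one can take $Y=1+C\|\phi\|_{1+r}/\min_S|\nabla\phi|$. The local part of theorem~\ref{thm1} is the following statement, in which the distance from $S$ to the wall plays no role.

\begin{prop}\label{local}
Let $v_0$ be a compatible $C^r$ patch. Let $R\geq1$ be such that (\ref{flat}) holds with $Y=R$ and $\|v_0\|_{L^2}+\|\om_0^\pm\|_r\leq R$. There exist $T>0$, depending only on $\Om$, $r$ and $R$, and a solution $v\in L^\infty([0,T];\Lip(\Om))$ which has property~1 of theorem~\ref{thm1} on $[0,T]$.
\end{prop}

Uniqueness is immediate: if $v'$ is another solution with bounded vorticity, then
\[
\frac d{dt}\|v-v'\|_{L^2}^2\leq2\|Dv\|_{L^\infty}\|v-v'\|_{L^2}^2.
\]

We use no tangent vector fields. The jump of $Dv$ across $S$ has to be $(J\times N)\otimes N$, and we subtract from $v$ a field supported on one side of $S$ which has this jump. That the velocity gradient is H\"older continuous up to an explicit term is an idea of Serfati~\cite{serfati}. The point here is that, for a compatible patch, the normal component of the subtracted field is of class $C^{1+r}$ on the wall, so that (\ref{schauder}) applies to the remainder. We then solve an ordinary differential equation for the flow, in the manner of~\cite{ebin,bb}, in a space of piecewise $C^{1+r}$ maps chosen to preserve compatibility.

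\subsection{Gluing and extension}

In this section and the next one, $\phi$ is only assumed continuous on $\Ob$, and $S$, $\Om^\pm$ are defined as before.

\begin{lem}\label{glue}
If $f^\pm\in C^r(\Ob)$ agree on $S\cap\Om$, the function $f$ equal to $f^\pm$ on $\Om\cap\{\pm\phi\geq0\}$ satisfies $\|f\|_r\leq C(\|f^+\|_r+\|f^-\|_r)$. The same is true with $\Lip$ in place of $C^r$. If $g\in C^{1+r}(\dO)$ vanishes on $S\cap\dO$ together with its tangential gradient $\nabla'g$, then
\[
\|\one_{\{\phi>0\}}g\|_{C^{1+r}(\dO)}\leq C\|g\|_{C^{1+r}(\dO)}.
\]
\end{lem}

\begin{proof}
Two nearby points $x,y\in\Om$ are joined in $\Om$ by a path of length at most $C|x-y|$. If $\phi(x)\phi(y)<0$, the path contains a point of $S\cap\Om$, and we compare $f(x)$ and $f(y)$ with the value at this point. This proves the first two assertions. The function $\one_{\{\phi>0\}}g$ is differentiable at every point of $\dO$, with gradient $\one_{\{\phi>0\}}\nabla'g$. The same argument, with paths in $\dO$, applies to this gradient.
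\end{proof}

\begin{lem}\label{whitney}
Let $N$ be a field of unit vectors on $S$ satisfying (\ref{flat}). Let $a:S\to\R^3$ satisfy $|a|\leq m$ and $[a]_r\leq mY$. There exists $w\in C^{1+r}(\R^3;\R^3)$ such that $w=0$ and $Dw=a\otimes N$ on $S$, and
\[
\|w\|_{\Lip}\leq Cm,\qquad\|w\|_{1+r}\leq CmY.
\]
\end{lem}

\begin{proof}
By (\ref{flat}), $[a\otimes N]_r\leq2mY$ and $|(a\otimes N)(x)(y-x)|\leq mY|x-y|^{1+r}$ on $S$. These are the hypotheses of Whitney's theorem~\cite[chapter~VI, section~2]{stein} for the jet $(0,a\otimes N)$. It gives a field $w_1$ with this jet on $S$ and $\|w_1\|_{1+r}\leq CmY$.

Set $\ell=Y^{-1/r}$. Within distance $\ell$ of $S$ we have $|Dw_1|\leq Cm$ and $|w_1|\leq Cm\ell$. Take $w=\theta w_1$, where $\theta=1$ near $S$, $\theta$ is supported within distance $\ell/2$ of $S$, and $|D^k\theta|\leq C\ell^{-k}$ for $k\leq2$. Then $\|w\|_{\Lip}\leq Cm$. The bound $|Dw(x)-Dw(y)|\leq Cm\ell^{-r}|x-y|^r$ follows from this if $|x-y|\geq\ell/2$, and from Leibniz' rule otherwise.
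\end{proof}

\subsection{Static estimates}

\begin{lem}\label{static}
Let $N$ be a field of unit vectors on $S$ satisfying (\ref{flat}). Let $v\in\HH$ have curl $\om^\pm$ on $\Om^\pm$, with $\rot v\in L^\infty$, $\om^\pm\in C^r(\R^3)$ and
\[
\|v\|_{L^2}\leq m,\qquad\|\om^\pm\|_{L^\infty}\leq m,\qquad[\om^\pm]_r\leq mY.
\]
Suppose that $J=\om^+-\om^-$ satisfies
\begin{equation}\label{jumps}
J\cdot N=0\ \mbox{ on }S\cap\Om,\qquad J\cdot(N\times n)=0\ \mbox{ on }S\cap\dO.
\end{equation}
Then there are $v^\pm\in C^{1+r}(\R^3)$ such that $v=v^\pm$ on $\{\pm\phi\geq0\}$ and
\begin{gather}
Dv^+-Dv^-=(J\times N)\otimes N\quad\mbox{on }S,\label{jumpDv}\\
\|v^\pm\|_{1+r}\leq CmY,\qquad\|v\|_{\Lip}+\|v^\pm\|_{\Lip}\leq Cm\ln(e+Y).\label{stat}
\end{gather}
\end{lem}

\begin{proof}
By (\ref{flat}), $S$ has density zero at each of its points, so it is negligible. Let $w$ be given by lemma~\ref{whitney} for $a=J\times N$, with $Cm$ in place of $m$. On $S$,
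\[
\dv w=a\cdot N=0,\qquad\rot w=N\times a=J-(J\cdot N)N.
\]
The field $\one_{\{\phi>0\}}w$ is continuous on $\Ob$, and its Lipschitz norm is at most $Cm$ by lemma~\ref{glue}. Set $u=v-\one_{\{\phi>0\}}w$. Then
\[
\rot u=\om^-+\one_{\Om^+}(J-\rot w),\qquad\dv u=-\one_{\Om^+}\dv w.
\]
The factors of $\one_{\Om^+}$ vanish on $S\cap\Om$. By lemma~\ref{glue}, $\|\rot u\|_r+\|\dv u\|_r\leq CmY$.

On the wall, $u\cdot n=-\one_{\{\phi>0\}}\,w\cdot n$. At a point of $S\cap\dO$ we have $w=0$ and
\[
\nabla'(w\cdot n)=(a\cdot n)\big(N-(N\cdot n)n\big)=0,
\]
since $a\cdot n=J\cdot(N\times n)$. Lemma~\ref{glue} gives $\|u\cdot n\|_{C^{1+r}(\dO)}\leq CmY$. Hence $\|u\|_{1+r}\leq CmY$ by (\ref{schauder}). Moreover $\|u\|_{C^1_*}\leq Cm$, by (\ref{zygmund}) applied to $v$.

Extend $u$ to $\R^3$ by an operator bounded on both spaces~\cite[section~3.3.4]{triebel}. A dyadic decomposition gives, for every integer $k\geq1$,
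\[
\|u\|_{\Lip}\leq C\big(k\|u\|_{C^1_*}+2^{-kr}\|u\|_{1+r}\big),
\]
so $\|u\|_{\Lip}\leq Cm\ln(e+Y)$. We take $v^-=u$ and $v^+=u+w$.
\end{proof}

In particular a compatible patch is Lipschitz. With the first assertion of theorem~\ref{thm2}, the lemma shows that a patch is Lipschitz if and only if $J\cdot(N\times n)=0$ on $\Gamma$.

\subsection{Construction of the flow}\label{flow}

We return to the hypotheses of proposition~\ref{local}. Constants written $C_R$ may also depend on $R$.

\subsubsection{A class of homeomorphisms}

For $K>0$, let $\XX_K$ be the set of fields $\xi:\Ob\to\R^3$, tangent to $\dO$, for which there exist $\xi^\pm\in C^{1+r}(\R^3)$ with $\|\xi^\pm\|_{1+r}\leq K$ and
\begin{equation}\label{class}
\left\{\begin{array}{ll}
\xi=\xi^\pm&\mbox{on }\{\pm\phi\geq0\},\\
D\xi^+(x)=D\xi^-(x)\mbox{ on }N(x)^\perp&\mbox{if }x\in S,\\
D\xi^+(x)=D\xi^-(x)&\mbox{if }x\in\Gamma.
\end{array}\right.
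\end{equation}
The set $\XX_K=K\XX_1$ is convex. By Ascoli's theorem it is compact in $C(\Ob)$, and we give it this topology.

Let $d\in C_0^\infty(\R^3)$ be equal near $\dO$ to the signed distance to $\dO$, with $\nabla d=n$ on $\dO$. For $x,y\in\R^3$, set
\[
E(x,y)=x+y-\big[d(x+y)-d(x)-\nabla d(x)\cdot y\big]\nabla d(x+y).
\]
Then $E(x,0)=x$ and $D_yE(x,0)=I$. Near the wall $d(z-c\nabla d(z))=d(z)-c$ for small $c$, so
\begin{equation}\label{wall}
d(E(x,y))=n(x)\cdot y\quad\mbox{for $x\in\dO$ and $y$ small.}
\end{equation}

Fix $\eps_0>0$ small, depending only on $\Om$ and $r$. To $\xi\in\XX_{\eps_0}$ we associate $\psi(x)=E(x,\xi(x))$ and $\psi^\pm(x)=E(x,\xi^\pm(x))$. These maps satisfy (\ref{class}), and $\|\psi^\pm-\mathrm{id}\|_{1+r}\leq C\eps_0$. So $\psi^\pm$ are diffeomorphisms of $\R^3$.

The map $\psi$ is a bi-Lipschitz homeomorphism of $\Ob$, with uniform constants. Indeed, by lemma~\ref{glue}, $\psi-\mathrm{id}$ extends to $\R^3$ with Lipschitz norm at most $C\eps_0$, so $\psi$ extends to a bi-Lipschitz homeomorphism of $\R^3$ close to the identity. By (\ref{wall}) it maps each component of $\dO$ into itself, hence onto itself by invariance of domain. Thus $\psi(\Om)$ is a component of $\R^3\setminus\dO$ which meets $\Om$, that is, $\psi(\Om)=\Om$.

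\subsubsection{The associated velocity}

Following Weber's formula, we set
\begin{equation}\label{weber}
b_\xi=\sum_{k=1}^3(v_{0,k}\circ\psi^{-1})\,\nabla(\psi^{-1})_k,\qquad v_\xi=\PP b_\xi.
\end{equation}
Since $\rot(f\nabla g)=\nabla f\times\nabla g$ for Lipschitz functions, $\rot v_\xi$ is bounded, and on $\psi(\Om^\pm)$ it is equal to
\begin{equation}\label{cauchy}
\om_\xi^\pm=\Big(\frac{D\psi^\pm\,\om_0^\pm}{\det D\psi^\pm}\Big)\circ(\psi^\pm)^{-1}.
\end{equation}
Clearly $\|v_\xi\|_{L^2}+\|\om_\xi^\pm\|_r\leq C_R$. Let $J_\xi=\om_\xi^+-\om_\xi^-$. The identity $(\cof F)(a\times b)=Fa\times Fb$ and (\ref{class}) give
\begin{equation}\label{cof}
(\cof D\psi^+)N=(\cof D\psi^-)N\quad\mbox{on }S.
\end{equation}
We define a unit field $N_\xi$ on $\psi(S)$ by letting $N_\xi\circ\psi$ be the direction of this vector. Thus $D\psi^\pm(x)$ maps $N(x)^\perp$ onto $N_\xi(\psi(x))^\perp$.

\begin{lem}\label{field}
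Let $\xi\in\XX_{\eps_0}$. Then $J_\xi=0$ on $\psi(\Gamma)$, and $N_\xi\times n=0$ on the rest of $\psi(S)\cap\dO$. Lemma~\ref{static} applies to $\phi\circ\psi^{-1}$, $N_\xi$ and $v_\xi$, with $m,Y\leq C_R$. The formula
\[
\FF(\xi)(x)=\big[D_yE(x,\xi(x))\big]^{-1}v_\xi(\psi(x))
\]
defines a continuous map $\FF:\XX_{\eps_0}\to\XX_K$, with $K=C_R$.
\end{lem}

\begin{proof}
On $\Gamma$ we have $\om_0^+=\om_0^-$ and $D\psi^+=D\psi^-$, so $J_\xi\circ\psi=0$. Let $x\in(S\cap\dO)\setminus\Gamma$. Then $N(x)^\perp=n(x)^\perp$, and the two maps $D\psi^\pm(x)$ agree on this plane. So $\psi|_{\dO}$ is differentiable at $x$, with this common differential. As $\psi(\dO)=\dO$, we get $N_\xi^\perp=n^\perp$ at $\psi(x)$. This proves the first assertion, and with it the second condition in (\ref{jumps}). The first condition follows from $J\cdot N=0$, from (\ref{cof}), and from the identity $Fa\cdot(\cof F)N=(\det F)\,a\cdot N$.

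We have $\psi=\psi^+$ on $S$, so $[N_\xi]_r\leq C_R$. For $x,y\in S$,
\[
|N_\xi(\psi(x))\cdot(\psi(y)-\psi(x))|\leq C|N(x)\cdot(y-x)|+C|x-y|^{1+r},
\]
by Taylor's formula for $\psi^+$. This gives (\ref{flat}) on $\psi(S)$. So lemma~\ref{static} applies and provides fields $v_\xi^\pm$.

Define $\FF^\pm$ like $\FF(\xi)$, with $\xi^\pm$, $v_\xi^\pm$ and $\psi^\pm$ in place of $\xi$, $v_\xi$ and $\psi$. Then $\|\FF^\pm\|_{1+r}\leq C_R$. By (\ref{jumpDv}), $Dv_\xi^+-Dv_\xi^-$ vanishes on $N_\xi^\perp$ at the points of $\psi(S)$, and is zero at the points of $\psi(\Gamma)$. The chain rule then gives (\ref{class}) for $\FF^\pm$. Differentiating (\ref{wall}) in $y$, we find $n\cdot\FF(\xi)=(n\cdot v_\xi)\circ\psi=0$ on $\dO$. So $\FF(\xi)\in\XX_K$.

If $\xi_j\to\xi$ in $\XX_{\eps_0}$, then $\psi_j^{-1}\to\psi^{-1}$ uniformly, with bounded Lipschitz norms. By (\ref{weber}), $v_{\xi_j}\to v_\xi$ weakly in $L^2$. These fields are bounded in $\Lip$, so the convergence is uniform, and $\FF$ is continuous.
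\end{proof}

\subsubsection{The fixed point}

Let $T=\eps_0/K$. The paths $\xi:[0,T]\to\XX_{\eps_0}$ such that $\|\xi(t)-\xi(t')\|_{L^\infty}\leq K|t-t'|$ form a compact convex subset of $C([0,T]\times\Ob)$. Since $\XX_K$ is closed and convex, $\int_0^t\FF(\xi(t'))\,dt'\in t\XX_K\subset\XX_{\eps_0}$. So this integral defines a continuous map of the set of paths into itself, and Schauder's theorem gives a fixed point $\xi$.

Set $v(t)=v_{\xi(t)}$. This field is continuous, uniformly Lipschitz in $x$, and $v(0)=v_0$. By the definition of $\FF$, $\partial_t\psi=v\circ\psi$ and $\psi(0)=\mathrm{id}$. So $\psi$ is the flow of $v$ and preserves volume. Off the moving surface $\psi(t,S)$, $Dv$ is continuous in $(t,x)$, because $v$ is continuous and locally bounded in $C^{1+r}$ there. Hence, on $\Om^\pm$, the matrix $F=D\psi$ satisfies
\begin{equation}\label{F}
\partial_tF=(Dv\circ\psi)F,\qquad\det F=1,\qquad\om\circ\psi=F\om_0,
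\end{equation}
the last identity being (\ref{cauchy}).

It remains to check (\ref{weak}). Write $b=b_{\xi(t)}$, so that $b\circ\psi=\tr F^{-1}v_0$. For a divergence-free $\Phi\in C_0^\infty(\Om)$,
\[
\frac d{dt}\int v\cdot\Phi=\frac d{dt}\int v_0\cdot F^{-1}(\Phi\circ\psi)=\int b\cdot(v\cdot\nabla\Phi-\Phi\cdot\nabla v).
\]
The field in parentheses is bounded, divergence-free and compactly supported. It belongs to $\HH$, so we may replace $b$ by $v$. As $\int v\cdot(\Phi\cdot\nabla v)=0$, $v$ is a solution.

\section{Regularity results}\label{regular}

\subsection{Regularity of the curl and of the patch}

By lemma~\ref{field}, $Dv(t)$ is bounded in $C^r(\psi(t,\Om^\pm))$ on $[0,T]$. The function $\phi_t=\phi\circ\psi(t)^{-1}$ is Lipschitz. Since $\det F=1$,
\begin{equation}\label{gradphi}
\nabla\phi_t\circ\psi=\tr F^{-1}\nabla\phi=(\cof D\psi^\pm)\nabla\phi\quad\mbox{on }\Om^\pm.
\end{equation}
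By (\ref{cof}), the two right members agree on $S\cap\Om$. Lemma~\ref{glue} shows that $\phi_t$ is bounded in $C^{1+r}(\Ob)$. By continuity, $\nabla\phi_t$ is bounded away from zero on $\psi(t,S)$ and has the direction $N_{\xi(t)}$. So $\phi_t$ is a defining function, and $v(t)$ is a patch relative to it by (\ref{cauchy}). It is compatible by the first assertion of lemma~\ref{field}. Proposition~\ref{local} is proved.

\subsection{Dynamic estimates}

Let $T^*$ be the supremum of the times $T$ such that there is a Lipschitz solution with property~1 on $[0,T]$. By uniqueness, this defines a solution on $[0,T^*[$, and it satisfies (\ref{F}) and the first equality of (\ref{gradphi}). We may suppose $v_0\neq0$. Set $S_t=\psi(t,S)$, $\Om_t^\pm=\psi(t,\Om^\pm)$ and
\[
m(t)=\|v_0\|_{L^2}+\|\om(t)\|_{L^\infty}.
\]
Let $Y(t)$ be the smallest number $\geq1$ such that $[\om(t)]_r^{\Om_t^\pm}\leq m(t)Y(t)$ and (\ref{flat}) holds on $S_t$, with $N=\nabla\phi_t/|\nabla\phi_t|$. It is locally bounded on $[0,T^*[$.

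\begin{lem}\label{dynamic}
For $t<T^*$,
\[
\ln(e+Y(t))\leq\ln(e+Y(0))\,\exp\Big(C\int_0^tm(t')\,dt'\Big).
\]
\end{lem}

\begin{proof}
Extend the restrictions of $\om(t)$ to $\Om_t^\pm$ to the whole space, with supremum at most $Cm$ and seminorm at most $CmY$. This does not change the jump on $S_t\cap\Om$ or on the crossing set. So lemma~\ref{static} gives fields $v^\pm(t)$ satisfying (\ref{jumpDv}) and (\ref{stat}). Write $\kappa=m\ln(e+Y)$.

Let $x=x(t)$ and $y=y(t)$ be two distinct trajectories, and omit the variable $t$. Then $Y$ is the supremum of $1$ and of the quotients
\[
q_1=\frac{|\om(x)-\om(y)|}{m|x-y|^r},\quad q_2=\frac{|N(x)-N(y)|}{|x-y|^r},\quad q_3=\frac{|N(x)\cdot(y-x)|}{|x-y|^{1+r}},
\]
where $x,y$ lie in the same set $\Om_t^\pm$ for $q_1$, and in $S_t$ for $q_2$ and $q_3$. By (\ref{stat}) and (\ref{F}), the logarithmic derivatives of $|x-y|$ and of $m$ are bounded by $C\kappa$. We claim that, almost everywhere in time,
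\begin{equation}\label{quot}
\dot q_i\leq C\kappa q_i+CmY,\qquad i=1,2,3.
\end{equation}
For $q_1$ this follows from (\ref{stat}) and
\[
\frac d{dt}\big(\om(x)-\om(y)\big)=Dv(x)\big(\om(x)-\om(y)\big)+\big(Dv(x)-Dv(y)\big)\om(y).
\]

Along a trajectory in $\Om_t^\pm$, the derivative of $\nabla\phi_t$ is $-\tr Dv^\pm\nabla\phi_t$. Every point of $S$ is a limit of points of $\Om^+$ or of $\Om^-$, so this equation, in integral form, passes to the trajectories in $S_t$ with one of the two signs. The sign is irrelevant, because (\ref{jumpDv}) gives $\tr Dv^+N=\tr Dv^-N$. With $G=Dv^-$, we thus have on $S_t$
\[
\dot N=-\tr GN+(N\cdot GN)N.
\]
Since $|G|\leq C\kappa$ and $[G]_r\leq CmY$, this gives (\ref{quot}) for $q_2$. Finally $v=v^-$ on $S_t$, so
\begin{align*}
\frac d{dt}\big[N(x)\cdot(y-x)\big]={}&(N\cdot GN)(x)\ N(x)\cdot(y-x)\\
&+N(x)\cdot\big[v^-(y)-v^-(x)-G(x)(y-x)\big].
\end{align*}
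The last term is at most $CmY|x-y|^{1+r}$, which gives (\ref{quot}) for $q_3$.

Integrating (\ref{quot}) and taking the supremum, we obtain
\[
Y(t)\leq Y(0)+C\int_0^tmY\ln(e+Y)\,dt'.
\]
The lemma follows by comparison with the corresponding differential equation.
\end{proof}

Suppose now that $T^*<\infty$ and $\int_0^{T^*}\|\om\|_{L^\infty}\,dt<\infty$. By lemma~\ref{dynamic}, $Y$ is bounded on $[0,T^*[$. By (\ref{stat}), $\|v\|_{\Lip}$ is integrable, and so $m$ is bounded by (\ref{F}). Proposition~\ref{local} then applies to $v(t)$ with the same $R$ for all $t<T^*$, and continues the solution beyond $T^*$. This contradiction ends the proof of theorem~\ref{thm1}.

\section{Transversal patches}\label{transversal}

At scale $\rho$, a velocity with bounded curl is close to a linear field. We compute the derivative of this linear field with respect to $\ln\rho$. We then follow a supposed solution during a time of order $\eps$, at scales $e^{-s/\eps}$. As $\eps\to0$ the deformation of the fluid obeys a closed system, and this system forces an unbounded stretching in the direction $\sigma$.

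\subsection{Flattening of the wall}\label{flatten}

Take $x_0\in\Gamma$ as origin, with the direct orthonormal basis $e_1=n\times\tau$, $e_2=\tau$, $e_3=-n$. In this section $N$, $J$ and $\om_0^\pm$ denote the values at $x_0$. Thus
\[
N=(N_1,0,N_3),\qquad N_1>0,\qquad J\cdot N=0,\qquad J\cdot\tau=J_2.
\]
Near the origin $\Om=\{x_3>\gamma(x_1,x_2)\}$, with $\gamma(0)=0$ and $\nabla\gamma(0)=0$. Let $\Theta(z)=z+\gamma(z_1,z_2)e_3$, $H=\{z_3>0\}$ and $H_R=\{z\in H;\ |z|<R\}$. Fix $\rho_1\in\,]0,1/e[$ so small that this chart is valid on $H_{4\rho_1}$.

For $v\in\HH$ with bounded curl $\om$, we set
\[
V=(D\Theta)^{-1}v\circ\Theta,\qquad W=(D\Theta)^{-1}\om\circ\Theta,\qquad g=\tr D\Theta\,D\Theta.
\]
As $\det D\Theta=1$ and $D\Theta(0)=I$,
\begin{equation}\label{VW}
\dv V=0,\qquad V_3=0\mbox{ on }\partial H,\qquad W=\rot(gV),\qquad g(0)=I.
\end{equation}
Until the end of section~\ref{transversal}, constants may also depend on a bound for $\|v\|_{L^2}+\|\om\|_{L^\infty}$. By (\ref{zygmund}), $V$ is bounded in $W^{1,4}$ and in $C^1_*$.

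\subsection{The strain at a given scale}

Fix a radial function $\chi\in C_0^\infty(B(0,1))$ with $\int_H\chi=1$. Let $\zeta\in C_0^\infty(B(0,1))$ be the radial function such that $\nabla\zeta=-y\chi$. For $z\in\partial H$, $|z|\leq\rho_1$ and $0<\rho\leq\rho_1$, set
\[
A(z,\rho)=\int_H\chi(y)\,DV(z+\rho y)\,dy,\qquad w(y)=\frac{V(z+\rho y)-V(z)}\rho-A(z,\rho)y.
\]
For a vector field $X$ on $H_1$ and $i,j\in\{1,2\}$, set
\[
\Lambda_{ij}[X]=\int_H(X\times\nabla\partial_j\zeta)_i\,dy.
\]
This is zero if $X$ is constant, since $\partial_j$ is a tangential derivative.

\begin{lem}\label{strain}
The matrix $A$ has trace zero, and
\begin{equation}\label{A1}
|\rho\partial_\rho A|\leq C,\qquad|A|\leq C\ln\frac1\rho,\qquad\|w\|_{L^\infty(H_R)}\leq C_R\ \mbox{ if }1\leq R\leq\frac{\rho_1}\rho.
\end{equation}
For $i,j\in\{1,2\}$,
\begin{gather}
|A_{i3}|+|A_{3i}|\leq C\Big(1+|z|\ln\frac1\rho\Big),\label{A2}\\
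\big|\rho\partial_\rho A_{ij}-\Lambda_{ij}[W(z+\rho\,\cdot)]\big|\leq C\Big(|z|+\rho\ln\frac1\rho\Big).\label{A3}
\end{gather}
\end{lem}

\begin{proof}
The trace vanishes because $\dv V=0$. We shall use several times that, by integration by parts,
\begin{equation}\label{ipp}
\Big|\int_H\theta\,Df\Big|\leq C_\theta\|f\|_{L^\infty(H_1)},\qquad\theta\in C_0^\infty(B(0,1)),\ f\in W^{1,4}(H_1).
\end{equation}

Since $V\in C^1_*$, it is within $C\rho$ of a smooth field whose second derivatives are bounded by $C/\rho$: truncate an extension of $V$ at frequency $1/\rho$. So there is a matrix $A^*$ such that $w+(A-A^*)y$ is bounded by $C$ on $H_1$. As $\int_H\chi\,Dw=0$, (\ref{ipp}) gives $|A-A^*|\leq C$, and $|w|\leq C$ on $H_1$. Next, $\Delta\zeta=-\dv(y\chi)$ has integral zero on $H$, so
\begin{equation}\label{dA}
\rho\partial_\rho A=\int_H\Delta\zeta(y)\,DV(z+\rho y)\,dy=\int_H\Delta\zeta\,Dw.
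\end{equation}
This gives the first bound in (\ref{A1}), and the second follows by integration from $\rho_1$. The third follows from the case $R=1$ at scale $R\rho$, since $|A(z,R\rho)-A(z,\rho)|\leq C\ln R$.

By (\ref{VW}),
\begin{equation}\label{w3}
\dv w=0,\qquad w_3=-A_{31}y_1-A_{32}y_2\quad\mbox{on }\partial H.
\end{equation}
Hence $|A_{3i}|\leq C$. Expanding $g$ at the point $z$, we get
\[
\frac{(gV)(z+\rho y)-(gV)(z)}\rho=w(y)+Qy+f(y),
\]
where $Qy=g(z)Ay+(y\cdot\nabla g)(z)V(z)$ and $|f|\leq C(|z|+\rho\ln(1/\rho))$ on $H_1$. Taking the curl in $y$ gives
\begin{equation}\label{curlw}
W(z+\rho y)=\rot w+\rot(Qy)+\rot f.
\end{equation}
Integrate this against $\chi$ and use (\ref{ipp}). The constant vector $\rot(Qy)$ is then bounded, that is, $|Q-\tr Q|\leq C$. Since $|Q-A|\leq C(1+|z||A|)$, we obtain (\ref{A2}).

By (\ref{curlw}) and (\ref{ipp}), $\Lambda_{ij}[W(z+\rho\,\cdot)]$ differs by at most $C\|f\|_{L^\infty(H_1)}$ from
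\[
\Lambda_{ij}[\rot w]=\int_H\nabla\partial_j\zeta\cdot\nabla w_i-\int_H\nabla\partial_j\zeta\cdot\partial_iw.
\]
As $\partial_3\partial_j\zeta=0$ on $\partial H$, the first integral equals $\int_H\Delta\zeta\,\partial_jw_i$, which is $\rho\partial_\rho A_{ij}$ by (\ref{dA}). By (\ref{w3}), the second equals $\int_{\partial H}w_3\,\partial_i\partial_j\zeta$, which is zero because $w_3$ is linear on $\partial H$. This proves (\ref{A3}).
\end{proof}

\begin{lem}\label{wedge}
Let $\nu$ be a unit vector not parallel to $e_3$, and $\tau_\nu=e_3\times\nu/|e_3\times\nu|$. Let $X$ be equal to a constant $X^\pm$ on $\{\pm\nu\cdot y>0\}$, with $(X^+-X^-)\cdot\nu=0$. Then
\[
\Lambda_{ij}[X]=\frac1\pi\,\big((X^+-X^-)\cdot\tau_\nu\big)\,\nu_i\nu_j.
\]
\end{lem}

\begin{proof}
We may suppose $X^-=0$. Let $\mu=\nu\times\tau_\nu$. The interface is the half-plane $\Pi=\R\tau_\nu+\R^+\mu$. Viewing $\chi$ as a function of $|y|$, we have $2\pi\int_0^\infty s^2\chi(s)\,ds=1$, so
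\[
\int_{H\cap\{\nu\cdot y>0\}}\partial_j\nabla\zeta=\nu_j\int_\Pi y\chi=2\nu_j\,\mu\int_0^\infty s^2\chi(s)\,ds=\frac{\nu_j}\pi\,\mu.
\]
As $X^+$ lies in the plane spanned by $\tau_\nu$ and $\mu$, $X^+\times\mu=(X^+\cdot\tau_\nu)\nu$.
\end{proof}

Let $W_0$ correspond to the patch $v_0$. As $\rho\to0$, $W_0(\rho y)$ converges boundedly, almost everywhere on $H$, to the field $\overline W(y)$ equal to $\om_0^\pm$ on $\{\pm N\cdot y>0\}$. By the two lemmas,
\[
\rho\partial_\rho A_{11}(0,\rho)\longrightarrow\frac1\pi J_2N_1^2.
\]
If $J_2\neq0$, then $A(0,\rho)$ is unbounded and $v_0$ is not Lipschitz. This is the first assertion of theorem~\ref{thm2}.

\subsection{Non-existence}

Under the hypotheses of theorem~\ref{thm2}, suppose that $v$ is a solution with bounded vorticity on $[0,T]$. Let $M$ be a bound for $|W|$. Lemma~\ref{strain} holds uniformly in time, and we write $A(t,z,\rho)$ for the matrix associated to $v(t)$. It is continuous, by (\ref{ipp}). Equation (\ref{vort}) becomes $\partial_tW=\rot(V\times W)$. Let $z(t)$ be an integral curve of $V$ in $\partial H$ with $z(0)=0$, so that $|z(t)|\leq Ct$.

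\subsubsection{Rescaling}

Fix $L>0$. Constants may now depend on $L$, but $M$ does not. For $(t,s)\in[0,L]^2$ and small $\eps>0$, set $\rho=\rho_1e^{-s/\eps}$ and
\[
A_\eps(t,s)=\eps A(\eps t,z(\eps t),\rho),\qquad W_\eps(t,s,y)=W(\eps t,z(\eps t)+\rho y).
\]
By (\ref{A1}), $A_\eps(t,0)=O(\eps)$, and $\partial_sA_\eps=-\rho\partial_\rho A$ is bounded. Let $B_\eps$ be obtained from $A_\eps$ by replacing the entries $(i,3)$ and $(3,i)$, $i=1,2$, by zero. Since $|z(\eps t)|\ln(1/\rho)$ is bounded, (\ref{A2}) gives $A_\eps-B_\eps=O(\eps)$. Define $F_\eps(t,s)$ by
\[
\partial_tF_\eps=B_\eps F_\eps,\qquad F_\eps(0,s)=I.
\]
These matrices have determinant $1$, are block diagonal like $B_\eps$, and map $H$ onto itself. They are bounded and Lipschitz on $[0,L]^2$, uniformly in $\eps$, and so are their inverses. Along a sequence $\eps\to0$, they converge uniformly to a matrix $F(t,s)$ with the same properties.

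\subsubsection{The limit of the vorticity}

Fix $s>0$. Since $\dv W=0$, we have $\partial_tW_\eps=\rot_y(U_\eps\times W_\eps)$, where
\[
U_\eps=\frac\eps\rho\big[V(\eps t,z(\eps t)+\rho y)-V(\eps t,z(\eps t))\big]=A_\eps y+\eps w.
\]
By (\ref{A1}), $U_\eps=B_\eps y+O(\eps)$ uniformly on bounded subsets of $H$.

Let $\Phi_0\in C_0^\infty(H;\R^3)$ and $\Phi(t,y)=\tr F_\eps^{-1}\Phi_0(F_\eps^{-1}y)$. This field is supported in a fixed compact subset of $H$, and
\[
\partial_t\Phi+\rot\Phi\times B_\eps y=-\nabla(\Phi\cdot B_\eps y).
\]
As $W_\eps$ is bounded and divergence-free,
\[
\frac d{dt}\int_HW_\eps\cdot\Phi=\int_HW_\eps\cdot\big(\rot\Phi\times(U_\eps-B_\eps y)\big)=O(\eps).
\]
Now $W_\eps(0,s,\cdot)\to\overline W$. So, for every $t\in[0,L]$, $W_\eps(t,s,\cdot)$ converges weak-$*$ on bounded subsets of $H$ to $F\overline W(F^{-1}\cdot)$. This limit is equal to $F\om_0^\pm$ on $\{\pm\nu\cdot y>0\}$, where
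\[
\nu(t,s)=\frac{\tr F^{-1}N}{|\tr F^{-1}N|}.
\]
The vector $\nu$ is not parallel to $e_3$, because $F$ is block diagonal. So both values are taken on open subsets of $H$, and
\begin{equation}\label{bounded}
|F(t,s)\,\om_0^\pm|\leq M\quad\mbox{on }[0,L]^2.
\end{equation}

\subsubsection{The limit system}

We have $FJ\cdot\nu=0$. By (\ref{A3}), lemma~\ref{wedge} and dominated convergence, $B_\eps$ converges pointwise and boundedly to the block diagonal matrix $B$ of trace zero given by
\begin{equation}\label{limit}
B_{ij}(t,s)=-\frac1\pi\int_0^s\big[(FJ\cdot\tau_\nu)\,\nu_i\nu_j\big](t,s')\,ds',\qquad i,j\in\{1,2\}.
\end{equation}
Moreover $F=I+\int_0^tBF\,dt'$.

We first show that $F$ is diagonal. Let $D(t)=\max_s|F(t,s)e_2-e_2|$. Since $N_2=0$, we have $\nu\cdot Fe_2=0$, so $|\nu_2|\leq D(t)$. By (\ref{limit}), $|Be_2|\leq CD(t)$, and therefore $|BFe_2|\leq CD(t)$. Gronwall's lemma gives $D=0$. Thus $\nu_2=0$, $B=\operatorname{diag}(B_{11},0,-B_{11})$, and
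\[
F=\operatorname{diag}(e^{-\lambda},1,e^\lambda),\qquad\lambda=-\int_0^tB_{11}\,dt'.
\]
Then $\nu$ is the direction of $(e^\lambda N_1,0,e^{-\lambda}N_3)$, so $\tau_\nu=e_2$ and $FJ\cdot\tau_\nu=J_2$. We arrive at
\begin{equation}\label{goursat}
\lambda(t,s)=\frac{J_2}\pi\int_0^t\!\!\int_0^s\frac{N_1^2}{N_1^2+e^{-4\lambda(t',s')}N_3^2}\,ds'\,dt'.
\end{equation}

In particular $\lambda$ has the sign of $J_2$. Since $\sigma=-e_3$ if $J_2>0$ and $\sigma=e_1$ if $J_2<0$, we have $F\sigma=e^{|\lambda|}\sigma$ in both cases. By (\ref{bounded}),
\[
e^{|\lambda|}\leq M_1:=\frac M{\max_\pm|\om_0^\pm\cdot\sigma|}\quad\mbox{on }[0,L]^2.
\]
The integrand in (\ref{goursat}) is then at least $N_1^2M_1^{-4}$, so
\[
\ln M_1\geq|\lambda(L,L)|\geq\frac{|J_2|N_1^2}{\pi M_1^4}\,L^2.
\]
As $M_1$ is finite and independent of $L$, this is false for large $L$. Theorem~\ref{thm2} is proved.

\subsection{Necessity of the compatibility condition}

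We now prove theorem~\ref{thm3}. If $\Gamma=\emptyset$, every patch is compatible and theorem~\ref{thm1} applies. If $x_0\in\Gamma$, use the basis of section~\ref{flatten} and consider the three linear forms
\[
v_0\longmapsto J_2,\qquad v_0\longmapsto\om_0^+\cdot e_1,\qquad v_0\longmapsto\om_0^+\cdot e_3,
\]
evaluated at $x_0$. They are continuous on the space of patches. The first one is not zero on $\PP(\max(\phi,0)\,n(x_0))$, whose curl is $\one_{\Om^+}\nabla\phi\times n(x_0)$. The other two are not identically zero either, since $\PP(\frac12c\times x)$ has constant curl $c$. Outside the three kernels, theorem~\ref{thm2} applies. This proves the first part.

The curl of a smooth perturbation of $v_0$ is
\[
(\det D\eta)(D\eta)^{-1}\,\om_0\circ\eta+\rot h.
\]
So the perturbation is a patch relative to $\phi\circ\eta$, with crossing set $\eta^{-1}(\Gamma)$, and it is compatible if $v_0$ is.

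Suppose on the contrary that $J\neq0$ at some $x_0\in\Gamma$. Since $J\cdot N=0$ and $N_1\neq0$, we have $(J_2,J_3)\neq(0,0)$. Cut off the field $z_3e_2$ near the origin and carry it to $\Ob$ by $\Theta$. This gives a smooth field which vanishes on $\dO$. Let $\eta$ be its flow at time $-\beta$. Then $\eta(x_0)=x_0$ and $D\eta(x_0)=I-\beta\,e_2\otimes e_3$. At $x_0$ the normal $N$ is unchanged, and the jump becomes $J+\beta J_3e_2$. Its second component is not zero if $\beta\neq0$ is small. Finally we take $h=\frac12c\times x$, with $c$ arbitrarily small and such that the two other linear forms do not vanish. Theorem~\ref{thm2} applies to the resulting patch.

\section{Application to axisymmetric flows}\label{axi}

By theorem~\ref{thm1}, theorem~\ref{thm4} follows from a bound on $\|\om(t)\|_{L^\infty}$. Bounds of this kind are due to Danchin~\cite{danchin}; we include a proof of the one we need. Constants may depend on $v_0$ and $p$, but not on $t$.

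Let the axis be $\R e_3$, and let $Z=(-x_2,x_1,0)$. By uniqueness, $v(t)$ remains invariant under the rotations about the axis and the reflections in the planes containing it. So $\om=\alpha Z$ with $\alpha$ axisymmetric. As $\psi$ commutes with the rotations, $D\psi\,Z=Z\circ\psi$, and (\ref{F}) gives $\alpha\circ\psi=\alpha_0$.

The first hypothesis of the theorem implies the second. Indeed, take three equally spaced points, not in $S$, on a circle of radius $\delta$ around the axis. Two of them lie in the same set $\Om^\pm$, and the values of $\om_0$ at these two points differ by $\sqrt3\,|\om_0|$. Hence $|\om_0|\leq C\delta^r$ almost everywhere. If $r>1/3$, then $\delta^{r-1}\in L^p(\Om)$ for some $p>3$. In all cases, $\|\alpha(t)\|_{L^p}$ is therefore finite and constant for some $p\in\,]3,\infty[$.

Consider axisymmetric functions as functions on the smooth domain $\Om_5=\{(y,x_3)\in\R^4\times\R;\ (|y|,0,x_3)\in\Om\}$. Solve $-\Delta\Psi=\alpha$ in $\Om_5$, with $\Psi=0$ on the boundary. The gradient of the Green function is bounded by $C|X-X'|^{-4}$, see~\cite{gw}. Let $\ell$ be the distance between the meridian coordinates $(\delta,x_3)$ and $(\delta',x_3')$ of $X$ and $X'$. The integral of $|X-X'|^{-4}$ over the three-dimensional sphere of radius $\delta'$ described by $X'$ is at most
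\[
C\delta'^3\int_0^\pi\frac{\theta^2\,d\theta}{(\ell^2+\delta\delta'\theta^2)^2}\leq C\delta'^3\min\big(\ell^{-4},\ \ell^{-1}(\delta\delta')^{-3/2}\big)\leq\frac C\ell\Big(\frac{\delta'}\ell\Big)^{1/p}.
\]
For the last step, use the first term of the minimum if $\delta'\leq2\ell$, and otherwise the second one, with $\delta\geq\delta'/2$. Since $(p+1)/(p-1)<2$, H\"older's inequality in the meridian plane gives
\[
|\nabla\Psi|\leq C\iint\ell^{-1-1/p}\,|\alpha|\,\delta'^{1/p}\,d\delta'\,dx_3'\leq C\|\alpha\|_{L^p(\Om)}.
\]

Back in $\Om$, the field $v_1=\rot(\Psi Z)$ is bounded and belongs to $\HH$. Its radial component is $-\delta\,\partial_3\Psi$. Its curl is $\alpha Z$ off the axis, hence in all of $\Om$, because $v_1$ is bounded. So $v-v_1$ is curl-free, and it is bounded in $\Lip$ by (\ref{schauder}) and the conservation of energy. Its horizontal part is odd in $(x_1,x_2)$, and is therefore at most $C\delta$. The radial component of $v$ is thus bounded by $C\delta$. It follows that $\delta(\psi(t,x))\leq e^{Ct}\delta(x)$ and
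\[
\|\om(t)\|_{L^\infty}\leq e^{Ct}\|\om_0\|_{L^\infty},
\]
which proves theorem~\ref{thm4}.

When $\om_0/\delta\in L^\infty$, as in~\cite{dut}, $\om$ is bounded uniformly in time, and lemma~\ref{dynamic} gives the double exponential bound $Y(t)\leq\exp(Ce^{Ct})$.

\renewcommand{\refname}{\centerline{\normalsize REFERENCES}}
\end{document}
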